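\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title{How many vertices does a simplicial map of degree $d$ need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least number of vertices in a triangulated $n$-sphere that maps simplicially with degree $d$ onto the boundary of the $(n+1)$-simplex is known to have order $d^{1/\lceil n/2\rceil}$. We determine its exact asymptotics in every dimension $n\ge2$. The constant is governed by a Catalan number.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(n,d)$ be the least number of vertices of a triangulated $n$-sphere that admits a simplicial map of degree $d$ to $\partial\Delta^{n+1}$. The problem of finding $\lambda(n,d)$ appears in Musin's work on quantitative Sperner-type lemmas \cite{Musin} and in the work of Basak, Gupta and Trivedi \cite{BGT}. Madahar and Sarkaria \cite{MS} solved it for $n=2$. In higher dimensions exact values are known for some small degrees, by Apolonskaya and Musin \cite{AM} and by Bear and Wang \cite{BW}. For fixed $n$ and growing $d$, Ryabichev \cite{Ryab} showed that $\lambda(n,d)$ has order $d^{1/\lceil n/2\rceil}$. This does not say whether $\lambda(n,d)/d^{1/\lceil n/2\rceil}$ converges, or what its limit should be. We answer both questions.

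A simplicial map to $\partial\Delta^{n+1}$ is a coloring of the vertices with $n+2$ colors. Call a set of vertices \emph{rainbow} if its colors are distinct. For $n=2r-1$, a short algebraic argument bounds $n+2$ times the degree by the number of rainbow $r$-sets, up to lower order terms. To meet this bound, almost every rainbow $r$-set must be a face, and almost all rainbow facets must have the same sign. We achieve this in four steps.
\begin{itemize}
\item In a join of $r$ two-colored paths the signs of the facets form a checkerboard. Keep equally spaced diagonal layers of positive facets, and replace the bands between them by cones whose apexes have the last color.
\item Carry this out inside a sphere in which all the paths, including a path through the apexes, lie on a standard ball built from a cyclic polytope.
\item Place many such spheres on one vertex set, so that they use disjoint families of rainbow $r$-sets and together use almost all of them.
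\item Reorder the vertices along the paths until the standard balls agree, and glue the spheres along these balls.
\end{itemize}
Coning off diagonal bands is a technique of Nevo and Wilson \cite{NW}, developed for joins of paths by Nevo, Santos and Wilson \cite{NSW}. Here each apex has to be reused in many other joins, and most of the work goes into making this possible. Even dimensions follow by passing to a vertex link.

Write $\Cat_r=\frac1{r+1}\binom{2r}r$. Let $D_n(N)$ be the largest degree of a simplicial map to $\partial\Delta^{n+1}$ from a triangulated $n$-sphere with at most $N$ vertices.

\begin{thm}\label{t:main}
For every fixed $n\ge2$, as $N\to\infty$,
\[
D_n(N)=(1+o(1))\,\Cat_{\lfloor n/2\rfloor+1}\Big(\frac N{n+2}\Big)^{\lceil n/2\rceil}.
\]
\end{thm}

The spheres we construct are PL, while the upper bound holds for all triangulated spheres. We do not determine the corresponding constant for boundaries of convex polytopes, nor for maps required to be injective on every facet.

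Degrees add under a suitable connected sum. This fills the gaps between the values $D_n(N)$ and yields the asymptotics of $\lambda$.

\begin{cor}\label{c:lambda}
For every fixed $n\ge2$, as $d\to\infty$,
\[
\lambda(n,d)=(1+o(1))\,(n+2)\Big(\frac d{\Cat_{\lfloor n/2\rfloor+1}}\Big)^{1/\lceil n/2\rceil}.
\]
\end{cor}

For example, $\lambda(4,d)\sim6(d/5)^{1/2}$, $\lambda(5,d)\sim7(d/5)^{1/3}$ and $\lambda(6,d)\sim8(d/14)^{1/3}$.

\section{Preliminaries}

Our references are \cite{RS} for PL topology, \cite{DRS} for triangulations of point sets and cyclic polytopes, and \cite{Stanley} for face rings. All complexes are simplicial, $*$ is the join, and $[\ell]=\{1,\dots,\ell\}$. In a join, $\{a,b\}$ means two points and $ab$ means an edge. A subcomplex is \emph{induced} if it contains every face of the ambient complex all of whose vertices it contains. Any subcomplex becomes induced if we stellarly subdivide all faces outside it, in order of decreasing dimension.

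For any color $c$, the degree of a colored oriented $n$-sphere is the signed count of its rainbow facets that miss $c$. By the upper bound theorem \cite{Stanley}, applied to links, each vertex of a $(2r-1)$-sphere with $O(L)$ vertices lies in $O(L^{r-1})$ facets. So in such a sphere, ignoring the facets that meet a bounded set of vertices changes the signed count by $O(L^{r-1})$.

We will often replace a full-dimensional PL ball $B$ in a PL manifold by a PL ball $B'$ with the same boundary. If no interior face of $B'$ occurs outside the interior of $B$, the result is a simplicial complex of the same PL type. Bistellar flips are a special case, which we use in the following form.

\begin{lemma}\label{l:flips}
Let $S_0$ be a PL $n$-sphere. Let $\Delta_1,\dots,\Delta_t$ be $(n+1)$-simplices with nonempty proper faces $\rho_i\subset\Delta_i$. Suppose that for every $i$:
\begin{enumerate}
\item[(a)] $\rho_i$ lies in none of $S_0,\Delta_1,\dots,\Delta_{i-1}$;
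\item[(b)] for each $v\in\rho_i$, the simplex $\Delta_i\sm v$ lies in exactly one of them.
\end{enumerate}
Then the $n$-simplices lying in exactly one of $S_0,\Delta_1,\dots,\Delta_t$ are the facets of a PL sphere, whose fundamental cycle has the form $[S_0]+\sum\pm\partial\Delta_i$.
\end{lemma}

\begin{proof}
By induction, the sphere obtained after $i-1$ steps contains $\partial\rho_i*(\Delta_i\sm\rho_i)$ but not $\rho_i$. Replace this ball by $\rho_i*\partial(\Delta_i\sm\rho_i)$.
\end{proof}

We call $\rho_i$ the \emph{new face} of $\Delta_i$. The next lemma will let us fill cavities in dimension three.

\begin{lemma}\label{l:fill}
Let $\Sigma$ be a $2$-sphere and $Q$ a $3$-ball. Suppose that $\Sigma\cap Q$ lies in $\partial Q$ and is the disjoint union of a disk and some edges. Then there is a $3$-ball with boundary $\Sigma$ that contains $\Sigma\cup Q$ as an induced subcomplex.
\end{lemma}

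\begin{proof}
Let $B$ be a cone over $\Sigma$. Orient $B$ and $Q$ so that they induce opposite orientations on the common disk. For each of the common edges $e$ outside the disk, choose triangles $e*x$ of $\Sigma$ and $e*y$ of $\partial Q$ that induce opposite orientations on $e$. Using new vertices $x',y',o$, attach the tetrahedra $e*xx'$ and $e*x'o$ to $B$, and attach $e*yy'$ and $e*y'o$ to $Q$.

The two enlarged balls meet in disjoint boundary disks, namely the given disk and the triangles $e*o$, and they induce opposite orientations on each. So their union is an orientable handlebody. Embed it in $S^3$, and extend the triangulation of its boundary to the complement, with that boundary induced. Finally delete the apex of $B$.
\end{proof}

We also need two known theorems. The first is a special case of the Lefschetz theorem for spheres \cite{Adi,PP}, and is used only for the upper bound in even dimensions.

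\begin{thm}\label{t:lef}
Let $S$ be a triangulated $2h$-sphere. There are a field $\K$, a quotient $A$ of the face ring $\K[S]$ by a linear system of parameters, and $\omega\in A_1$, such that $\omega A_h=A_{h+1}$.
\end{thm}

The second is the Frankl--R\"odl--Pippenger matching theorem; see \cite{Kahn}.

\begin{thm}\label{t:nibble}
For all $k$ and $\eps>0$ there is $\gamma>0$ with the following property. Suppose that in a $k$-uniform hypergraph, with repeated edges allowed, every vertex lies in exactly $T>0$ edges and every two vertices lie in at most $\gamma T$ edges. Then some matching covers all but an $\eps$-fraction of the vertices.
\end{thm}

\section{The upper bound}

\begin{lemma}\label{l:upper}
With $h=\lceil n/2\rceil$, we have $D_n(N)\le\Cat_{\lfloor n/2\rfloor+1}\big(\frac N{n+2}\big)^h+O(N^{h-1})$.
\end{lemma}

\begin{proof}
Let $S$ be a colored $n$-sphere with at most $N$ vertices and degree $d>0$. Let $R$ be the subcomplex generated by its rainbow facets. Each color is missed by at least $d$ of them, so $R$ has at least $(n+2)d$ facets.

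Let $A$ be the quotient of $\K[S]$ by a linear system of parameters, chosen as in Theorem~\ref{t:lef} if $n$ is even. Let $B$ be the quotient of $\K[R]$ by the same linear forms. As a module over the polynomial ring in these forms, $\K[R]$ has rank equal to the number of facets of $R$. It needs at least that many generators, so $(n+2)d\le\dim B$.

The algebra $B$ is a quotient of $A$, and $\dim A_j=\dim A_{n+1-j}=O(N^j)$. Hence the degrees other than $h$ and $n+1-h$ contribute $O(N^{h-1})$ to $\dim B$. Only $O(N^{h-1})$ monomials of degree $h$ are not squarefree, and the squarefree ones that survive in $\K[R]$ are rainbow. By Maclaurin's inequality,
\[
\dim B_h\le\binom{n+2}h\Big(\frac N{n+2}\Big)^h+O(N^{h-1}).
\]
For $n=2h-1$ the lemma follows from $\binom{2h+1}h/(2h+1)=\Cat_h$. For $n=2h$ we have $\omega B_h=B_{h+1}$, so $\dim B_{h+1}\le\dim B_h$, and it follows from $2\binom{2h+2}h/(2h+2)=\Cat_{h+1}$.
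\end{proof}

\section{Construction of one piece}

Fix $r\ge2$ and put $p=2r$. For $m>r$, let $\Gamma$ be the boundary of the cyclic $(2r-2)$-polytope with vertices $a_1,b_1,\dots,a_m,b_m$, in this order. By Gale's evenness condition, $\Gamma$ is invariant under cyclic shifts, and any $r-1$ of the edges $a_gb_g$ span a facet.

Let $w,L$ be positive integers and $\ell=wpL$. Take disjoint paths $A_1,\dots,A_{r+1}$, each with vertices numbered $0,\dots,\ell$. We write $z_0,\dots,z_\ell$ for the vertices of $A_{r+1}$. The vertices numbered by multiples of $pL$ are \emph{spacers}; they cut each path into $w$ \emph{segments}. The inner vertices of a segment fall into $p$ residue classes modulo $p$, which we call \emph{strands}. The strands are indexed by a set that does not depend on $L$. A \emph{transversal} of a set of strands consists of one vertex from each.

In the \emph{standard coloring}, $A_j$ alternates between colors $2j-1$ and $2j$ for $j\le r$, and every other vertex has color $0$. Since $p$ is even, each strand has a single color.

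Given distinct $g_1,\dots,g_{r+1}\in[m]$ in cyclic order, subdivide the edge $a_{g_j}b_{g_j}$ of $\Gamma$ into the path $X_j=(a_{g_j},A_j,b_{g_j})$. Call the result $\Gamma(X)$. This section proves the following lemma, in which $O(1)$ means bounded independently of $L$.

\begin{lemma}\label{l:piece}
For every $\eps>0$ there are $w$ and a nonempty family $\F$ of $r$-sets of strands, each taken from $r$ different paths, with the following property. For all $m,g_1,\dots,g_{r+1}$ and all large $L$, there is an oriented PL $(2r-1)$-sphere $S$ containing $\Gamma(X)*uu'$, for some edge $uu'$, such that:
\begin{enumerate}
\item[(i)] all but $O(1)$ vertices lie on strands, and each $X_j$ is induced;
\item[(ii)] a face all of whose vertices lie on strands or are vertices of $\Gamma$ either belongs to $\Gamma(X)$, or consists of strand vertices and contains a transversal of a member of $\F$;
\item[(iii)] the standard coloring has degree at least $(1-\eps)|\F|L^r/(2r+1)$.
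\end{enumerate}
\end{lemma}

We first build a sphere $S_0$ from which the flips will start.

\begin{lemma}\label{l:start}
There is a PL $(2r-1)$-sphere $S_0$, with $O(1)$ vertices outside the paths, that has $K\cup(\Gamma(X)*uu')$ as an induced subcomplex. Here $K$ consists of the faces $\rho$ of $A_1*\dots*A_{r+1}$ such that
\begin{equation}\label{e:K}
\rho\cap A_i\subseteq\{0\}\quad\text{and}\quad\rho\cap A_j\subseteq\{\ell\}\qquad\text{for some }i<j.
\end{equation}
\end{lemma}

\begin{proof}
After a cyclic shift, $g_1<\dots<g_{r+1}$. Put $a_1,b_1,\dots,a_m,b_m$ on the moment curve in $\R^{2r-1}$, with convex hull $\Pi$. The upper and lower facets of $\Pi$ form two balls with common boundary $\Gamma$.

Inside each edge $a_{g_j}b_{g_j}$ choose points $a_j'$ and $b_j'$ close to its two ends. The points $a_1',b_1',\dots,a_{r+1}',b_{r+1}'$ have the order type of $2r+2$ points on the moment curve. So their convex hull is triangulated by the upper facets of the cyclic $2r$-polytope on $2r+2$ vertices. By Gale's condition, these are the sets omitting $b_i'$ and $a_j'$ for some $i<j$. Extend this triangulation to $\Pi$ by placing the vertices of $\Pi$ one at a time. On $\partial\Pi$ this only subdivides the edges $a_{g_j}b_{g_j}$, since a triangulation of a join of point sets is a join of triangulations.

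Cone the upper boundary from $u$, cone the lower boundary from $u'$, and add the join of the subdivided $\Gamma$ with $uu'$. This gives a sphere. By stellar subdivisions, make the union of that join and the initial triangulation induced. Finally subdivide each edge $a_j'b_j'$ into $A_j$.
\end{proof}

A face of $\Gamma(X)$ meets at most $r-1$ of the paths $A_j$. Hence a face of $A_1*\dots*A_{r+1}$ that meets at least $r$ of them lies in $S_0$ if and only if it satisfies \eqref{e:K}. This criterion applies to all the faces tested below.

Next we set up coordinates. A \emph{cell} is a point $x\in[\ell]^r$. It stands for the facet $\sigma_x$ of $G=A_1*\dots*A_r$ that has the \emph{lower} vertex $x_j-1$ and the \emph{upper} vertex $x_j$ in $A_j$. For $\xi\in\R^r$ put
\[
|\xi|=\sum_j\xi_j,\qquad\mu(\xi)=\sum_jj\,\xi_j .
\]
Let $I=\{x\in\Z^r:\mu(x)\le\ell\}$, and let $H$ be the hyperplane $\mu=\ell+\frac12$, which contains no lattice point.

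To a face $\rho$ of $G$ we attach the set $R(\rho)=R_1\times\dots\times R_r$, where:
\begin{itemize}
\item $R_j=\{s\}$ if $\rho\cap A_j=\{s-1,s\}$;
\item $R_j=[s,s+1]$ if $\rho\cap A_j=\{s\}$, read as $(-\infty,1]$ for $s=0$ and as $[\ell,\infty)$ for $s=\ell$;
\item $R_j=\R$ if $\rho$ misses $A_j$.
\end{itemize}
Thus $\rho\subseteq\sigma_x$ if and only if $x\in R(\rho)$.

Suppose $\xi\in H$ has $\xi_j\in[\ell]$ for all $j$ other than some $i$. Then $\xi_i$ is not an integer and is less than $\ell$. The \emph{tile} $t_\xi$ consists of the edges $\{\xi_j-1,\xi_j\}$ of $A_j$ for $j\ne i$, and the vertex $\max(\lfloor\xi_i\rfloor,0)$ of $A_i$. Its \emph{level} is $\lfloor|\xi|\rfloor$. Again $\rho\subseteq t_\xi$ if and only if $\xi\in R(\rho)$. The tiles with $\xi_i>1$ are exactly the ridges $\sigma_x\cap\sigma_{x+e_i}$ with $x\in I$ and $x+e_i\notin I$, and the level of such a tile is $|x|$.

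The first two rounds of flips use the following simplices.
\begin{enumerate}
\item[(1)] The simplices $z_\ell*\sigma_x$ for the cells $x\in I$, in order of increasing $|x|$. The new face is the set of upper vertices of $\sigma_x$.
\item[(2)] The simplices $z_kz_{k+1}*t_\xi$ for $0\le k<\ell$ and all tiles of level at most $pk$, ordered by decreasing $k$ and then by increasing $|\xi|$. The new face is $z_k*\rho_\xi$. Here, with $i$ as above, $\rho_\xi$ has the upper vertex of $t_\xi$ in $A_j$ for $j<i$, and the lower one for $j>i$.
\end{enumerate}

\begin{lemma}\label{l:twelve}
These simplices satisfy the hypotheses of Lemma~\ref{l:flips}.
\end{lemma}

\begin{proof}
In round (1) the new face violates \eqref{e:K}, and any other cell containing it is coordinatewise at least $x$. Deleting the upper vertex in $A_j$ gives a simplex that lies only in $z_\ell*\sigma_{x-e_j}$ if $x_j>1$, and only in $S_0$ if $x_j=1$.

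Now consider round (2). If $\rho_\xi\cap A_j\subseteq\{0\}$ then $j\ge i$, and if $\rho_\xi\cap A_j\subseteq\{\ell\}$ then $j\le i$. As $k<\ell$, the new face violates \eqref{e:K}. It is in no simplex of round (1). For $\xi'\in H$ we have
\begin{equation}\label{e:slope}
|\xi'|-|\xi|=\sum_j(1-j/i)(\xi'_j-\xi_j).
\end{equation}
So $\xi$ is the unique minimizer of $|\cdot|$ on $R(\rho_\xi)\cap H$, and all other tiles containing $\rho_\xi$ come later. This proves (a).

Deleting $z_k$ leaves $z_{k+1}*t_\xi$. If $k+1<\ell$, this lies only in $z_{k+1}z_{k+2}*t_\xi$. If $k+1=\ell$, it lies only in one simplex of round (1) when $\xi_i>1$, and only in $S_0$ when $\xi_i<1$.

Deleting a vertex of $\rho_\xi$ leaves $z_kz_{k+1}*\rho$, where $\rho$ has single vertices in two paths and edges in the others. The set $R(\rho)\cap H$ is a segment or a ray starting at $\xi$, along which $|\cdot|$ decreases by \eqref{e:slope}. The tiles containing $\rho$ correspond to its endpoints. It is a ray exactly when the two single vertices are numbered $0$ and $\ell$. In that case, since $|\cdot|$ decreases, $\ell$ is in the path with the larger index, so the simplex lies in $S_0$ and in no earlier simplex. Otherwise it is not in $S_0$, and the other endpoint gives the unique earlier simplex containing it. This proves (b).
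\end{proof}

In the third round, $z_k$ absorbs cells from the \emph{band} $\{x\in I:p(k-1)<|x|\le pk\}$. The order in which it does so is the main point of the construction. For $x$ in this band let $i(x)=|x|-p(k-1)\in[p]$. Put $\mu_j=j$ for $j\le r$ and $\mu_j=\infty$ for $j>r$, and define
\[
f_\theta(x)=\mu(x)-\ell-\tfrac12+\sum_{j=i(x)}^p\min(\theta,\mu_j).
\]
As a function of $\theta$ this is strictly increasing, unbounded, and negative at $0$. Let $\theta(x)>0$ be its zero. It is not an integer, it is a multiple of $1/(2\cdot p!)$, and $\theta(x)\le\ell+\frac12-\mu(x)$. We order each band by increasing $\theta(x)$, and then by increasing $|x|$.

Let $\tau(x)=\min(\theta(x),\mu_{i(x)})$. The \emph{predecessors} of $x$ are the points $x-e_j$ with $j<\tau(x)$, and those points $x+e_j$ with $j>\tau(x)$ that lie in $I$. For a cell $x$, let $\rho_x\subset\sigma_x$ have the upper vertex in $A_j$ for $j<\tau(x)$, the lower vertex for $j>\tau(x)$, and no vertex for $j=\tau(x)$.

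\begin{lemma}\label{l:order}
The predecessors of $x$ lie in the band of $x$ and come before $x$. If $x$ is a cell of the $k$-th band, then every other cell of this band that contains $\rho_x$ comes after $x$, and no tile of level at most $pk$ contains $\rho_x$.
\end{lemma}

\begin{proof}
Write $i,\theta,\tau$ for $i(x),\theta(x),\tau(x)$, and put $m_j=\min(\theta,\mu_j)$. The sequence $m_j$ is nondecreasing, and $m_i=\tau$.

If $j<\tau$, then $j<i$. So $x-e_j$ is in the band, and $f_\theta(x-e_j)=m_{i-1}-j\ge0$. Hence $\theta(x-e_j)\le\theta$, and $x-e_j$ comes before $x$. Next let $j>\tau$ and $x+e_j\in I$. If $i=p$ we would have $\tau=\theta=\ell+\frac12-\mu(x)$, and so $x+e_j\notin I$. Thus $x+e_j$ is in the band, and $f_\theta(x+e_j)=j-\tau>0$ gives $\theta(x+e_j)<\theta$.

By the definition of $\rho_x$, every $y\in R(\rho_x)$ satisfies
\begin{equation}\label{e:cone}
\mu(y)-\mu(x)-\tau(|y|-|x|)=\sum_j(j-\tau)(y_j-x_j)\le0 .
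\end{equation}
Suppose $y\ne x$ is a cell of the band in $R(\rho_x)$. Since $m_j$ is nondecreasing and $m_i=\tau$, the number $f_\theta(y)=f_\theta(y)-f_\theta(x)$ is at most the left side of \eqref{e:cone}. So $\theta(y)\ge\theta$. Equality forces $\tau=i\le r$ and $y=x+se_i$ for some $s\neq0$. It also forces $s>0$, because $m_j<\tau$ for $j<i$. In either case $y$ comes after $x$.

Finally suppose $\xi\in R(\rho_x)$ and $|\xi|<pk+1$. By \eqref{e:cone},
\[
\mu(\xi)<\mu(x)+\tau(p+1-i)\le\mu(x)+\sum_{j=i}^pm_j=\ell+\tfrac12,
\]
so $\xi\notin H$.
\end{proof}

\begin{lemma}\label{l:three}
Let $B\subseteq I$ be closed under taking predecessors, with all coordinates of its points at least $2$. Then rounds (1) and (2) may be followed by:
\begin{enumerate}
\item[(3)] the simplices $z_k*\sigma_x$ for $x\in B$, where $k$ is the index of the band of $x$, taken in the order above, with new faces $z_k*\rho_x$.
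\end{enumerate}
\end{lemma}

\begin{proof}
Here $0<k<\ell$, and $\rho_x$ has a vertex other than $0$ and $\ell$ in at least $r-1$ paths. So the new face violates \eqref{e:K}, and Lemma~\ref{l:order} gives (a).

Deleting $z_k$ leaves $\sigma_x$, which so far lies only in $z_\ell*\sigma_x$. Deleting a vertex of $\rho_x$ leaves $z_k*(\sigma_x\cap\sigma_y)$ for some $y=x\pm e_j$. If $y$ is a predecessor, this lies only in $z_k*\sigma_y$. Otherwise $y=x+e_j\notin I$, and $t=\sigma_x\cap\sigma_y$ is a tile of level $|x|\in(p(k-1),pk]$. Then $z_k*t$ lies only in $z_kz_{k+1}*t$. This gives (b).
\end{proof}

To choose $B$ we need to know that predecessors do not wander far.

\begin{lemma}\label{l:chain}
There is $\kappa=\kappa(r)$ such that every chain of successive predecessors starting at $x\in I$ has length at most $\kappa(\ell+1-\mu(x))$, and $\mu\ge\mu(x)-\kappa$ along it. Moreover, a predecessor $y$ with $p\mid|y|$ has $\mu(y)\ge\ell-\kappa$.
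\end{lemma}

\begin{proof}
Along the chain $\theta$ never increases. It drops by at least $1/(2\cdot p!)$ at each step that raises $|x|$, and there is such a step among any $p$ consecutive ones. This bounds the length.

A point with $\theta<r$ has $\mu>\ell-pr$. As long as $\theta>r$, the index $i$ can only go down if it exceeds $r$. So after fewer than $p$ steps it is at most $r+1$, and it stays so. For such points $\mu=\ell-(p-r)\theta+O_r(1)$. As $\theta$ never increases, the bound on $\mu$ follows.

Finally, a predecessor with $i=p$ comes from a point with $i=p-1>r$ and $\theta=\tau<r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:piece}]
Let $\eta>0$ be small, and put
\[
\Omega=\{\xi\in\R^r_{\ge0}:(1-\eta)\ell\le\mu(\xi)\le\ell\}.
\]
Its volume is $\nu\ell^r$, with $\nu$ of order $\eta$.

A \emph{box} is a choice of $r$ of the $r+1$ paths and of one segment in each. We identify it with the set of $\xi\in\R^r$ such that $\xi_j$ lies in the chosen segment of $A_j$ for each chosen $j\le r$, and $|\xi|/p$ lies in the chosen segment of $A_{r+1}$ if there is one. The box is of the \emph{first kind} if it omits $A_{r+1}$, and then it has volume $(pL)^r$. Otherwise it is of the \emph{second kind}, and has volume $p(pL)^r$.

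Call a box \emph{active} if it meets $\Omega$ or the hyperplane $\mu=\ell$. Call a box of the first kind \emph{clean} if it lies in the interior of $\Omega$ and all coordinates on it exceed $2\kappa\eta\ell$. These notions do not depend on $L$. Put $E=\eta^2w^r+w^{r-1}$. With implied constants depending only on $r$, there are:
\begin{itemize}
\item $\nu w^r+O(E)$ clean boxes, and $O(E)$ other active boxes of the first kind;
\item at most $r\nu w^r/p+O(E)$ active boxes of the second kind.
\end{itemize}
Each box contains $p^r$ sets of $r$ strands, one from each of its segments. For a clean box, put into $\F$ the $(r+1)p^{r-1}$ sets whose residues add up to one of $0,-1,\dots,-r$ modulo $p$. For every other active box, put in all $p^r$ sets. Then
\begin{equation}\label{e:F}
|\F|\le(2r+1)p^{r-1}\nu w^r+O(E).
\end{equation}

Let $B$ be the closure under predecessors of the set of cells $x$ in clean boxes with $p\nmid|x|$. For large $L$, Lemma~\ref{l:chain} shows that $B\subseteq\Omega$, that all coordinates in $B$ are at least $2$, and that $B$ contains no cell of a clean box with $p\mid|x|$. Perform the three rounds of flips.

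Consider a transversal in a clean box whose set of strands is not in $\F$. The $2^r$ cells containing it lie in $B$ and in a single band, and no tile contains it. So every $(2r-1)$-simplex containing it lies in none or two of the simplices of rounds (1) and (3), and in nothing else. Hence the transversal is not a face.

An inactive box is at distance of order at least $L$ from $\Omega$ and from $H$. There are two cases.
\begin{itemize}
\item The box is of the first kind with $\mu<\ell$, or of the second kind with $\mu>\ell$. Then every facet of the join of its $r$ segments lies in exactly one simplex, from round (1) or (2) respectively, and not in $S_0$. So this join is a full-dimensional ball in our sphere. Replace it by the cone over its boundary from a new vertex. This removes all transversals in the box.
\item The box is of the first kind with $\mu>\ell$, or of the second kind with $\mu<\ell$. Then none of its transversals lies in $S_0$ or in a simplex of the three rounds. Indeed, for the first kind, no tile and no cell of $I$ contains it. For the second kind, write it as $z_k*\rho$. The tiles containing $\rho$ have level greater than $pk$, and the cells of the $k$-th band containing $\rho$ lie outside $\Omega$.
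\end{itemize}

Let $S$ be the resulting sphere. The ball $\Gamma(X)*uu'$ is untouched, and (i) holds. Consider a face as in (ii). If it contains a vertex of $\Gamma$, it lies in $\Gamma(X)$ by Lemma~\ref{l:start}. Otherwise it is a face of $A_1*\dots*A_{r+1}$. It then lies in $\Gamma(X)$ if it meets at most $r-1$ paths. If it meets more, it contains a transversal, which belongs to a member of $\F$ by the above. This proves (ii).

To compute the degree, count the rainbow facets missing color $0$. These are the remaining facets $\sigma_x$. In the fundamental cycle, the common facet of two adjacent simplices of round (1) cancels. Since the cells of $I$ form a connected set, the remaining $\sigma_x$ are oriented as in a coherent orientation of $G$. Adjacent facets of $G$ have opposite signs, so we may orient $S$ so that $\sigma_x$ has sign $(-1)^{|x|}$. In the join belonging to a clean box, exactly the $p^{r-1}L^r$ cells with $p\mid|x|$ remain, and they are positive. In inactive boxes no cell remains. The degree is therefore
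\[
\big(p^{r-1}\nu w^r+O(E)\big)L^r .
\]
Choose $\eta$ small and then $w$ large. Comparing with \eqref{e:F} gives (iii).
\end{proof}

\section{Construction of the sphere}

Different pieces will use the same vertices, arranged into different paths. The following three-dimensional lemma converts one arrangement into another.

\begin{lemma}\label{l:theta}
Let $X=(a,v_0,\dots,v_\ell,b)$ be one of the paths $X_j$. Call a pair $v_sv_t$ \emph{short} if $0<|s-t|<p$. Let $Y$ be a path from $a$ to $b$ that contains each strand of $X$, in its natural order, as a subpath. Suppose $Y$ has no spacer of $X$ as a vertex and no short pair as an edge. Then there are a path $P$ from $u$ to $u'$, an edge $\delta$ of $P$ avoiding $u$ and $u'$, and a $3$-ball $\Theta$ such that:
\begin{enumerate}
\item[(i)] $\partial\Theta=\partial(X*P)$ and $Y*\delta\subseteq\Theta$;
\item[(ii)] $\Theta$ has $O(1)$ vertices outside $X\cup Y$;
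\item[(iii)] a face of $\Theta$ with all vertices in $Y$ is a face of $Y$, or is an edge or a triangle containing a short pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X*P$, where $P$ has pairwise disjoint inner edges $\delta_0,\dots,\delta_p$. For $0\le i<p$, define a path $W_i$ as follows. It starts with $a,v_0$, runs through the strands of residue $i$ in order, and ends at $b$. A new vertex is inserted before each strand and before $b$. Let $W_p=(a,v_0,o,b)$, with $o$ a new vertex.

Each $W_i$ arises from $X$ by rerouting subpaths across triangulated disks $T$. For a strand edge $v_sv_{s+p}$, the disk is the fan of triangles $v_sv_tv_{t+1}$ with $s<t<s+p$. For a new vertex, it is the cone from that vertex over the subpath it bypasses. A chord $v_sv_t$ with $t>s+1$ can occur only for $i\equiv s\pmod p$, so no edge outside $X$ and no triangle occurs in two disks. For each disk of $W_i$, write $\partial T=J\cup J'$ with $J\subseteq X$ and $J'\subseteq W_i$. Replace the ball $J*\delta_i$ by its complement in $\partial(T*\delta_i)$, which is $(T*\partial\delta_i)\cup(J'*\delta_i)$.

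Now the link of $\delta_i$ is $W_i$. Subdivide $\delta_p$ into three edges, both in $P$ and in the ball, and let $\delta$ be the middle one. Consider
\[
U=(av_0*P)\cup(W_p*\delta_p)\cup\bigcup_{i<p}\big((W_i\sm b)*\delta_i\big).
\]
This is a ball, as it arises from $av_0*P$ by attaching balls along the boundary disks $v_0*\delta_i$. The ball $Q=Y*\delta$ meets the whole complex in the disk $\{a,b\}*\delta$ and the strands. These are disjoint, and lie in both $\partial U$ and $\partial Q$.

The pair $(\partial U,Q)$ arises by subdividing edges from a pair of size $O(1)$ in which each strand is a single edge. Apply Lemma~\ref{l:fill} to the small pair and subdivide these edges again. We get a ball with boundary $\partial U$, with $O(1)$ further vertices, in which $\partial U\cup Q$ is induced. Replacing $U$ by this ball gives $\Theta$. Properties (i) and (ii) are clear. For (iii), note that such a face lies in $X$, in $Y$ or in one of the fans.
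\end{proof}

Fix $\eps>0$, take $w$ and $\F$ from Lemma~\ref{l:piece}, and put $q=2r+1$. We take $m$ \emph{groups}, each consisting of $m$ \emph{atoms} of each of the $q$ colors. Atoms will become sets of about $L$ vertices. A \emph{slot} is a set of $r$ atoms with distinct colors, from distinct groups. The number of slots is $(1+O(1/m))\binom qrm^{2r}$.

A \emph{placement} consists of:
\begin{itemize}
\item distinct groups $g_1,\dots,g_{r+1}$ in cyclic order;
\item a permutation of the colors, which we apply to the standard coloring;
\item for each $j$, a color-preserving injection from the strands of $A_j$ to the atoms of group $g_j$.
\end{itemize}
It sends the members of $\F$ to $|\F|$ different slots, which it \emph{occupies}.

\begin{lemma}\label{l:pack}
For large $m$ there are placements that occupy disjoint sets of slots, and together occupy all but an $\eps$-fraction of the slots.
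\end{lemma}

\begin{proof}
We count the placements occupying a given slot. Choose the remaining group in $m-r$ ways, and the member of $\F$ sent to the slot in $|\F|$ ways. The path omitted by this member must go to the remaining group, and the cyclic order then determines all the $g_j$. The permutation of the colors can be completed in $(q-r)!$ ways. Of the systems of injections, whose total number depends on none of these choices, a fraction $m^{-r}$ take the $r$ prescribed values. So every slot is occupied by the same number of placements.

Among these placements, only a fraction $O(1/m)$ use any given atom outside the slot. Any other slot contains such an atom, so Theorem~\ref{t:nibble} applies.
\end{proof}

Fix such an $m$, and number these placements by $\alpha\in[t]$. From now on only $L$ grows. Make each atom a set of $L+(2p)^{t+1}$ vertices of its color, numbered from $1$. All other vertices will be called \emph{auxiliary}.

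For each $\alpha$ take a sphere $S_\alpha$ from Lemma~\ref{l:piece}, oriented so that its permuted coloring has positive degree. Identify its strands with subsets of the assigned atoms as follows. The vertex at distance $ps+i$ from the start of its segment, where $0\le i<p$, becomes vertex number $s+1+i(2p)^\alpha$ of its atom. The vertices of $\Gamma$ are common to all $\alpha$; the other auxiliary vertices of $S_\alpha$ are private to it.

Each strand is now an interval of its atom. A short pair of strand vertices of $S_\alpha$ joins two different atoms of one group, and the numbers of its vertices differ by an amount in
\[
\big[(2p)^\alpha-1,\ (p-1)(2p)^\alpha+1\big].
\]
These intervals are disjoint, so no pair is short for two placements.

\begin{lemma}\label{l:glue}
For every $\mathcal A\subseteq[t]$ and all large $L$ there is an oriented PL $(2r-1)$-sphere $S_{\mathcal A}$ with the following properties. Its vertices are those of the atoms used by the placements in $\mathcal A$, and $O(1)$ auxiliary ones. Its oriented facets without auxiliary vertices are the disjoint union of those of the $S_\alpha$ with $\alpha\in\mathcal A$.
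\end{lemma}

\begin{proof}
Let $Y_g$ be the path from $a_g$ to $b_g$ that runs through the used atoms of group $g$ one after another, each in increasing order. For large $L$ none of its edges is a short pair. Let $\Gamma(Y)$ be $\Gamma$ with each $a_gb_g$ subdivided into $Y_g$.

Fix $\alpha\in\mathcal A$. In $S_\alpha$, subdivide $a_gb_g$ into $Y_g$ for the groups $g$ not involved in $\alpha$. Then convert $X_1$ into $Y_{g_1}$ as follows. Take $P,\delta,\Theta$ from Lemma~\ref{l:theta}, and subdivide $uu'$ into $P$. All edges of $X_1$ have the same link $\Lambda$ in the current subdivision of $\Gamma$; it is a sphere, empty if $r=2$. Replace the ball $X_1*P*\Lambda$ by $\Theta*\Lambda$. This is allowed. Indeed, $X_1*P$ is induced, so an interior face of $\Theta$ that is already present is interior to $X_1*P$, and hence to the ball being removed.

In the new sphere, the link of $\delta$ is the previous subdivision of $\Gamma$ with $X_1$ replaced by $Y_{g_1}$, and the other $X_j$ are still induced. Repeat for $X_2,\dots,X_{r+1}$, each time with the latest $\delta$ in the role of $uu'$. We end with a sphere $S_\alpha'$ containing $\Gamma(Y)*\delta_\alpha$ for some edge $\delta_\alpha$.

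By Lemma~\ref{l:piece}(ii) and Lemma~\ref{l:theta}(iii), $S'_\alpha$ has the same facets without auxiliary vertices as $S_\alpha$. By the same statements, a face of $S'_\alpha$ whose vertices lie in $\Gamma(Y)$ either belongs to $\Gamma(Y)$, or contains a short pair of $\alpha$, or contains a transversal of a slot occupied by $\alpha$. Here we use that an inner vertex of $X_j$ and an inner vertex of $Y_{g_j}$ are joined to the same faces of the rest of $\Gamma$.

Such a pair or transversal is not a face of $\Gamma(Y)$. For $\beta\ne\alpha$, it contains no short pair of $\beta$ and no transversal of a slot occupied by $\beta$. So it is not a face of $S'_\beta$. Therefore $S'_\alpha\cap S'_\beta=\Gamma(Y)$.

Take a cycle $O$ in which the $\delta_\alpha$ are disjoint edges. In the sphere $\Gamma(Y)*O$, replace each ball $\Gamma(Y)*\delta_\alpha$ by its complement in $S'_\alpha$. By the previous paragraph these replacements are allowed. Reversing $\delta_\alpha$ in $O$ reverses the orientation that the complement inherits, so we can arrange that every $S_\alpha$ keeps its orientation.
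\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound is Lemma~\ref{l:upper}. For the lower bound let $r=\lfloor n/2\rfloor+1$ and $M=m^2L$. Color the auxiliary vertices arbitrarily. They lie in $O(L^{r-1})$ facets in total.

Suppose $n=2r-1$. The sphere $S_{[t]}$ has at most $qM+O(1)$ vertices. By Lemmas~\ref{l:glue} and~\ref{l:piece}(iii), its degree is at least $(1-\eps)\,t|\F|L^r/q-O(L^{r-1})$. By Lemma~\ref{l:pack}, for $m$ and then $L$ large, this is at least
\begin{equation}\label{e:total}
(1-3\eps)\frac1q\binom qrM^r=(1-3\eps)\Cat_rM^r .
\end{equation}
Here $q=n+2$. Since every large $L$ is allowed and $\eps$ is arbitrary, the theorem follows for odd $n$.

Suppose $n=2r-2$. Consider the rainbow facets of $S_{[t]}$ that miss color $1$ and have no auxiliary vertex. Their signed count is at least \eqref{e:total} minus $O(L^{r-1})$. Each of them meets exactly one of the $m^2$ atoms of color $0$. Choose such an atom $V$ for which the signed count of the facets meeting it is at least the average. Let $\mathcal A$ be the set of placements that use $V$.

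In $S_{\mathcal A}$, the facets that meet $V$ and have no auxiliary vertex are the same as in $S_{[t]}$. Averaging over $V$, we find a vertex $v\in V$ such that the rainbow facets of $S_{\mathcal A}$ containing $v$ and missing color $1$ have signed count at least
\[
(1-3\eps)\Cat_rM^{r-1}-O(L^{r-2}).
\]
In the link of $v$, change color $0$ to color $1$. This gives an $n$-sphere colored with $q-1=n+2$ colors, whose degree, for a suitable orientation, is that signed count.

A placement puts all strands of one color into one group. So the atoms of color $0$ used by $\mathcal A$ all lie in the group of $V$, and the link has at most $(n+2+1/m)M+O(1)$ vertices. Taking $\eps$ small and $m$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lambda}]
The lower bound on $\lambda(n,d)$ is immediate from Theorem~\ref{t:main}.

Take a colored sphere of nonzero degree and a facet containing color $0$. Subdividing it with a new vertex of color $0$ leaves the facets missing that color unchanged, and so preserves the degree. After $n$ such steps there is a facet entirely of color $0$. An oriented connected sum along two such facets gives
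\[
\lambda(n,d+d')\le\lambda(n,d)+\lambda(n,d')+n .
\]

Put $h=\lceil n/2\rceil$. Given a large $d$, let $N$ be maximal with $D_n(N)\le d$, and let $d'=d-D_n(N)$. By Theorem~\ref{t:main}, $N$ has the asymptotics claimed for $\lambda(n,d)$, and $d'<D_n(N+1)-D_n(N)=o(d)$. We have $\lambda(n,d)\le N+n+\lambda(n,d')$, with the last term omitted if $d'=0$. Induction on $d$ first gives $\lambda(n,d)=O(d^{1/h})$. Hence $\lambda(n,d')=o(d^{1/h})$, and so $\lambda(n,d)\le(1+o(1))N$.
\end{proof}

\end{document}
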